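\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\operatorname{Sym}^2}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\title[Generic tori near the mean level spacing]{Spectral projectors on generic tori near the mean level spacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Germain and Rydin Myerson conjectured sharp $L^2\to L^p$ bounds for spectral projectors on a generic flat $d$-torus, in all windows of width $\delta>\lambda^{1-d+\epsilon}$, and proved them for $p=\infty$ when $\delta>\lambda^{1-d/2+\epsilon}$. For each $\epsilon>0$ we prove the case $p=\infty$ in all dimensions $d\gtrsim1/\epsilon$. In fact Weyl's law holds in every window of width $\lambda^{1-d+O(1/d)}$, with an error close to the square root of the main term. For all even $p$ and all $\delta$ we prove the conjecture up to a power of $\lambda$ which is independent of $d$ and $p$.
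\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Spectral projectors on thin windows}

Let $Q$ be a positive definite quadratic form on $\R^d$, with $d\geq2$. Up to a factor $2\pi$, the frequencies of the corresponding flat torus are the numbers $\sqrt{Q(n)}$, $n\in\Z^d$. For $\lambda\geq2$ and $0<\delta\leq1$, let $P_{\lambda,\delta}$ be the orthogonal projection in $L^2(\T^d)$ onto the span of the exponentials $e^{2\pi i n\cdot x}$ with $|\sqrt{Q(n)}-\lambda|\leq\delta$. Its rank is
\[
N(\lambda,\delta)=\|P_{\lambda,\delta}\|_{L^1\to L^\infty}=\|P_{\lambda,\delta}\|_{L^2\to L^\infty}^2 .
\]
We measure the window by the number of frequencies it is expected to contain:
\[
\mu=\delta\lambda^{d-1},\qquad \nu=\frac{\log\mu}{\log\lambda}.
\]
Thus $\nu=0$ is the mean level spacing. At the other end, $\delta=1$, Sogge's theorem \cite[Theorem 5.1.1]{Sogge} gives
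\begin{equation}\label{sogge}
\|P_{\lambda,1}\|_{L^2\to L^p}\lesssim\lambda^{\frac{d-1}2-\frac dp}\qquad\text{for }p\geq p_{ST}=\frac{2(d+1)}{d-1}.
\end{equation}

\subsection{Generic tori}

\subsubsection{The conjecture}
A property holds for \emph{generic tori} if it holds for Lebesgue almost every positive definite form. It holds for \emph{generic rectangular tori} if it holds for almost every positive diagonal form. Germain and Rydin Myerson \cite{GM2} conjectured that, generically,
\begin{equation}\label{conj}
\|P_{\lambda,\delta}\|_{L^2\to L^p}\lesssim 1+(\lambda\delta)^{\frac{d-1}2(\frac12-\frac1p)}+\mu^{1/2}\lambda^{-d/p}\qquad\text{if }\delta>\lambda^{1-d+\epsilon}.
\end{equation}
The middle term only matters when $\delta>\lambda^{-1}$, and the other two cross at $\nu=2d/p$. They also proposed that, in the same range, $N(\lambda,\delta)$ differs from the volume of the shell by $O(\mu^{1/2})$.

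\subsubsection{Known results if $p=\infty$}
\begin{itemize}
\item For every $Q$ with $d\geq5$, G\"otze's theorem \cite{Gotze} gives $N(\lambda,\delta)\lesssim\mu$ when $\nu\geq d-2$. Rational forms show that one cannot go further.
\item For generic forms the remainder in Weyl's law is $O(\lambda^{d/2+\epsilon})$, by Jarn\'ik \cite{Jarnik} in the diagonal case and Schmidt \cite{Schmidt} in general. This settles $\nu>d/2$.
\item Below that threshold, \cite[Theorem 1.3]{GM2} gives upper bounds which lose a power of $\lambda$. At the mean spacing the bound is $N(\lambda,\delta)\lesssim\lambda^{d/2+\epsilon}$, and boundedness is obtained for $\nu<-d$.
\item Correlations at the mean spacing were computed by Sarnak \cite{Sarnak}, by VanderKam \cite{VdK} (of order up to $d/2$) and by Kim, Marklof and Welsh \cite{KMW}. These are averages over the spectrum, whereas \eqref{conj} concerns every single window.
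\end{itemize}

\subsubsection{Known results if $p<\infty$}
For $p\leq p_{ST}$, decoupling \cite{BD} gives \eqref{conj} up to $\lambda^\epsilon$ on every torus. Larger exponents are studied in \cite{GM1,DG,GMP} for $\delta\geq\lambda^{-1}$. For generic tori and $\delta<\lambda^{-1}$, \cite[Theorem 1.2]{GM2} proves \eqref{conj} when $p>p_{ST}$ and
\begin{equation}\label{oldrange}
\nu>\frac d2+\frac{d(d-3)}{p(d-1)}+\epsilon .
\end{equation}
At the crossing point these results lose a power of $\lambda$ proportional to $d$. For instance, at $p=4$ and $\nu=d/2$ they give $\lambda^{d/8+O(1)}$ in place of $O(1)$.

\subsection{A Weyl law close to the mean spacing}

Let $\omega$ be the volume of $\{Q\leq1\}$.

\begin{thm}\label{thmweyl}
There is an absolute constant $C$ such that, for generic tori of any dimension and for all $\lambda$ and $\delta$,
\[
\Big|N(\lambda,\delta)-\omega\big[(\lambda+\delta)^d-(\lambda-\delta)^d\big]\Big|
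\lesssim_Q(1+\mu)^{1/2}\min\Big(\lambda^{9/2},\ \big(\lambda(1+\mu)\big)^{C/d}\Big).
\]
\end{thm}

\begin{cor}\label{corweyl}
Let $\kappa=\min(10,40C/d)$. For generic tori, $N(\lambda,\delta)=(2d\omega+o(1))\mu$ as $\lambda\to\infty$, uniformly for $\delta\geq\lambda^{1-d+\kappa}$. In particular:
\begin{itemize}
\item[(i)] for each $\epsilon>0$, the conjecture \eqref{conj} holds for $p=\infty$ in all dimensions $d\geq40C/\epsilon$;
\item[(ii)] the gaps between consecutive frequencies near $\lambda$ are $O(\lambda^{1-d+\kappa})$.
\end{itemize}
\end{cor}

Indeed, the error is $O(\mu^{19/20})$ in this range: use the second term of the minimum if $C/d\leq1/4$, and the first otherwise. The threshold $\nu>d/2$ is thus replaced by one which tends to the conjectured value $0$ as $d$ grows.

\subsection{Finite exponents}

\begin{thm}\label{thmeven}
For generic tori and every even integer $p\geq4$,
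\[
\|P_{\lambda,\delta}\|_{L^2\to L^p}\lesssim_{Q,p,\epsilon}\lambda^\epsilon\qquad\text{if }\nu\leq\frac{2d}p-43 .
\]
Consequently, for all $\delta$,
\begin{equation}\label{evenall}
\|P_{\lambda,\delta}\|_{L^2\to L^p}\lesssim_{Q,p,\epsilon}\lambda^\epsilon\big(1+\lambda^{43/2}\mu^{1/2}\lambda^{-d/p}\big).
\end{equation}
\end{thm}

On the other side of the crossing point we obtain bounds with no loss.

\begin{thm}\label{thmsharp}
For generic tori and $p_{ST}<p<\infty$, we have $\|P_{\lambda,\delta}\|_{L^2\to L^p}\lesssim_{Q,p}\mu^{1/2}\lambda^{-d/p}$ under either of the conditions
\begin{itemize}
\item[(i)] $\displaystyle\nu\geq\frac{4d}{p+2k}+\frac{100p}{p-2k}$ for some integer $k$ with $1\leq k<p/2$;
\item[(ii)] $\displaystyle\nu\geq\frac{4d}{p+2}+\frac{2C(1+\nu)}d$, with $C$ as in Theorem~\ref{thmweyl}.
\end{itemize}
\end{thm}

As $p$ decreases to an even integer $2k$, the term $4d/(p+2k)$ tends to the conjectured threshold $2d/p$. For rectangular tori, which have only $d$ parameters, we prove an upper bound.

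\begin{thm}\label{thmrect}
For generic rectangular tori, $N(\lambda,\delta)\lesssim_{Q,\epsilon}1+\lambda^{8+\epsilon}\mu$.
\end{thm}

These results do not amount to the full conjecture.
\begin{itemize}
\item They improve on \cite{GM2} only when the dimension is large enough. The constants are not optimized, and $C$ is very large.
\item For $p=\infty$ and fixed $d$, the range $0<\nu<\kappa$ remains open. For even $p$, the loss in \eqref{evenall} remains.
\item If $2k<p<2k+2$ is fixed and $d$ is large, Theorems~\ref{thmeven} and~\ref{thmsharp} leave open the range $\frac1{k+1}<\frac\nu d<\frac4{p+2k}$, up to $O_p(1/d)$ at each end.
\end{itemize}

\subsection{The method}

As in \cite{GM2}, we take high moments in $Q$ and apply the Borel--Cantelli lemma. Since $Q(n)$ is a linear function of the matrix $nn^T$, lattice points behave independently as long as these matrices are linearly independent. Dependent tuples eventually dominate the moments. Our main point is that, for almost every $Q$, they are essentially absent from \emph{all} very thin shells at once.

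For tuples of at most $d$ points this follows by comparing the rank of the vectors $n$ with that of the matrices $nn^T$ (Section~\ref{secrank}). The input is Katznelson's count of matrices of given rank \cite{Katznelson}, and the argument is in the spirit of Rogers' mean value formula \cite{Rogers}. It leads to Theorem~\ref{thmeven}. Theorem~\ref{thmweyl} needs tuples of about $d^2$ points, which is the order of the number of coefficients of $Q$, and it needs approximate relations as well as exact ones (Section~\ref{secapprox}). Green \cite[Section 16]{Green} also exploits the many independent coefficients of a random quadratic form, in a different problem and by another method. Theorem~\ref{thmsharp} then follows from the level set form of the Stein--Tomas argument, as used by Bourgain \cite{Bourgain}.

\section{Notations}

We write $e(t)=e^{2\pi it}$ and $D=d(d+1)/2$. A form is identified with its vector of coefficients in $\R^D$, so that
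\[
Q(n)=\langle Q,V(n)\rangle,\qquad V(n)=(n_an_{a'})_{a\leq a'}\in\Z^D .
\]
We also view $V(n)$ as the matrix $nn^T$. For a subspace $W\subset\R^d$, $\Sym W$ is the span of $V(W)$. For $X\subset\R^d$ we set
\[
r(X)=\dim\operatorname{span}X,\qquad v(X)=\dim\operatorname{span}V(X).
\]
A \emph{circuit} is a minimal set $X$ such that the vectors $V(n)$, $n\in X$, are linearly dependent.

The form $Q$ ranges over a closed ball $\Omega$ of positive definite forms, and $\Omega'$ denotes a slightly larger such ball. All lemmas apply to either. The parameter $R$ is a large power of $2$, with $R\leq\lambda<2R$ in the applications. By the Borel--Cantelli lemma, a statement which fails on a subset of $\Omega$ of measure $O(R^{-c})$, $c>0$, holds for almost every $Q\in\Omega$ once $R$ is large enough.

Let $\B=\Z^d\cap[-AR,AR]^d$, where the constant $A$ is such that $Q(n)>32R^2$ outside $\B$ for all the forms considered. Unless stated otherwise $E\in[R^2/4,16R^2]$, and
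\[
\A(Q,E,\eta)=\{n\in\B:|Q(n)-E|\leq\eta\}.
\]
For a shell $\A$, let $\A^+$ be the set of its elements whose first nonzero coordinate is positive. If $\eta$ is small enough, \emph{no two elements of $\A^+$ are parallel}, since $Q$ differs by $\gtrsim1$ at distinct positive integer multiples of a nonzero integer vector.

Implicit constants may depend on $d$, $\Omega$, $p$, $\epsilon$ and fixed cutoff functions, and on $Q$ in almost sure statements. The value of $\epsilon$ may change from line to line. A quantity is \emph{negligible} if it is $O_N(R^{-N})$ for all $N$. We will use the divisor bound in the following form: a positive definite integral binary quadratic form with coefficients $R^{O(1)}$ represents an integer of size $R^{O(1)}$ in $O(R^\epsilon)$ ways.

\section{Linear algebra in a thin shell}\label{secrank}

\subsection{Comparing the two ranks}

\begin{lem}\label{lemranks}
\begin{itemize}
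\item[(i)] Linearly independent vectors have linearly independent images under $V$.
\item[(ii)] A circuit with $j$ elements has $r\leq j/2$.
\item[(iii)] Every finite set $X\subset\R^d\setminus\{0\}$ is a union of at most $2^d$ subsets $Y$ with $v(Y)\geq2r(Y)-1$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is clear after a change of basis. For (ii), suppose that $\sum c_in_in_i^T=0$ with all $c_i\neq0$. The rows of the matrix $(n_1|\dots|n_j)$ then span a totally isotropic subspace for the nondegenerate form $\operatorname{diag}(c_i)$ on $\R^j$.

For (iii), if $X$ lies in the union of two proper subspaces of its span, split it accordingly, and repeat. This ends with at most $2^d$ pieces $Y$ which cannot be split. We now use Hopf's argument. Let $U$ be the space of complex linear forms on the span of $Y$. The multiplication map $U\otimes U\to\mathbb C^Y$ has rank $v(Y)$, and its kernel contains no tensor of rank one, because $Y$ cannot be split. These tensors, together with $0$, form an algebraic cone of dimension $2r(Y)-1$. The kernel therefore has at least this codimension.
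\end{proof}

\begin{lem}[cf.\ \cite{Katznelson}]\label{lemkatz}
If $j\leq d$, there are $O(R^{dr+\epsilon})$ tuples in $\B^j$ of rank $r$.
\end{lem}

\begin{proof}
The integer points in the span of such a tuple form a lattice with a reduced basis of lengths $\ell_1,\dots,\ell_r\lesssim R$. Fix the $\ell_i$ up to factors of $2$. There are then $O(\prod\ell_i^d)$ lattices, each with $O(\prod R/\ell_i)$ points in $\B$. Finally, $\prod\ell_i^d(R/\ell_i)^j\lesssim R^{dr}$.
\end{proof}

Suppose that $V(n_1),\dots,V(n_j)$ are independent, and let $\mathcal V$ be the volume of the parallelepiped they span. A linear change of variables shows that, for $F\geq0$,
\begin{equation}\label{prob}
\int_\Omega\prod_{i=1}^jF\Big(\frac{Q(n_i)-E}\eta\Big)dQ\lesssim\frac{\eta^j\|F\|_{L^1}^j}{\mathcal V}.
\end{equation}
Moreover $\mathcal V\geq1$, because the vectors $V(n_i)$ are integral.

\begin{prop}[Rank inequality]\label{proprank}
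Let $s>0$. For $Q$ outside a set of measure $O(R^{-1/2})$, and for every $E$, each subset $X$ of $\A(Q,E,R^{-s})$ satisfies
\begin{equation}\label{rank}
\big(\min(v(X),d)-1\big)s\leq d\,r(X)+3 .
\end{equation}
\end{prop}

\begin{proof}
If \eqref{rank} fails, the shell contains $j\leq d$ points with independent images under $V$, whose rank $r$ satisfies $(j-1)s>dr+3$. After doubling the width of the shell, we may take $E$ in a set of $O(R^{2+s})$ values. By Lemma~\ref{lemkatz} and \eqref{prob}, the forms for which this happens have measure $\lesssim R^{2+s}R^{dr+\epsilon}R^{-js}\leq R^{-1+\epsilon}$.
\end{proof}

\subsection{Sets of small rank}

The next lemma holds for every $Q\in\Omega$.

\begin{lem}\label{lemfew}
Let $X$ be a set of nonzero integer vectors of size $O(R)$ on which $|Q(n)-E'|\leq R^{-30}$, for some real $E'$. Suppose that
\begin{equation}\label{thin}
v(Y)\leq\max\big(5,\,2r(Y)-2\big)\qquad\text{for all }Y\subset X .
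\end{equation}
Then $\#X\lesssim R^\epsilon$.
\end{lem}

\begin{proof}
By Lemma~\ref{lemranks}(iii) we may assume that $r=r(X)\leq3$ and $v=v(X)\leq5$. We may also assume that $X$ is nonempty, so that $1\lesssim E'\lesssim R^2$. Take a reduced basis of the lattice of integer points in the span of $X$. The points of $X$ get coordinates $y\in\Z^r$ with $|y|\lesssim R$. The form $Q$ becomes a form $G$ with coefficients $O(R^2)$ and $G(y)\gtrsim|y|^2$.

\step{Step 1: an exact equation.}
Choose $y_1,\dots,y_v\in X$ such that the $V(y_i)$ are independent. For $y\in X$, Cramer's rule gives $V(y)=\sum c_iV(y_i)$, where the $c_i$ are rationals of size $O(R^{10})$ with a common denominator $O(R^{10})$. Applying $G$ we find $|\sum c_i-1|\lesssim R^{-20}$, and so $\sum c_i=1$.

Now consider the linear system $F(y_i)=1$, $1\leq i\leq v$, in the coefficients of a form $F$. Choose $v$ coefficients which correspond to a nonzero minor. Set the others equal to those of $G/E'$, rounded to multiples of $R^{-20}$, and solve. The solution is a rational form of height $R^{O(1)}$, within $O(R^{-10})$ of $G/E'$. It is therefore positive definite, and $F=1$ on all of $X$. If $r\leq2$, the divisor bound concludes the proof.

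\step{Step 2: the case $r=3$.}
Since $v\leq5$, a nonzero integral form $F_1$ of height $R^{O(1)}$ vanishes on $X$. If $F_1$ is degenerate, its rational zeros lie in two rational planes, and the case $r\leq2$ applies.

Otherwise we parametrize the conic $F_1=0$ from one of the points of $X$. This gives an invertible integer matrix $M$ of height $R^{O(1)}$ such that each $y\in X$ equals $tM(a^2,ab,b^2)^T$, with $t\in\Q$ and $a,b$ coprime integers. Then $t'=t\det M$ is an integer, and $F(y)=1$ reads
\[
t'^2\,\Psi(a,b)=N .
\]
Here $\Psi$ is a positive definite integral quartic form, and both $\Psi$ and the positive integer $N$ have height $R^{O(1)}$. There are $O(R^\epsilon)$ choices of $t'$.

If $\Psi$ is reducible over $\Q$, it has a definite integral quadratic factor, whose value at $(a,b)$ divides $N$, and we use the divisor bound. If $\Psi$ is irreducible, we use the theorem of Bombieri and Schmidt \cite{BS}: the equation $\Psi(a,b)=N'$ has $O(4^{w})$ coprime solutions, where $w$ is the number of prime factors of $N'$ and the constant is absolute. In both cases there are $O(R^\epsilon)$ pairs $(a,b)$.
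\end{proof}

\section{Proof of Theorem~\ref{thmeven}}

The bound \eqref{evenall} follows from the first assertion, by cutting the window into thinner ones and using orthogonality and the Cauchy--Schwarz inequality. To prove the first assertion, put
\[
p=2k,\qquad s=d-\frac dk+40 .
\]
For large $R$ the frequencies of $P_{\lambda,\delta}$ lie in $\A=\A(Q,\lambda^2,R^{-s})$, and we may assume \eqref{rank}. By symmetry it suffices to treat functions $f$ with frequencies in $\A^+$. For these,
\[
\|f\|_{L^{2k}}^{2k}=\|f^k\|_{L^2}^2\leq\|f\|_{L^2}^{2k}\max_m\#\{(n_1,\dots,n_k)\in(\A^+)^k:n_1+\dots+n_k=m\}.
\]
Fix $m$, and call these tuples \emph{solutions}. We must show that there are $O(R^\epsilon)$ of them. If $d\leq17$ then $s>2d+3$, and \eqref{rank} shows that $\A^+$ has at most one element. So let $d\geq18$.

\step{Step 1: the solutions span a space of dimension at most $d/5$.}
If $k>d/20$ then $s>d+20$. Applied to $r$ linearly independent points, \eqref{rank} gives $20r\leq d+23$. Hence all of $\A$ has rank at most $d/5$.

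Now let $k\leq d/20$. Choose solutions one after another, each not contained in the span of the earlier ones. Let $r_i$ and $v_i$ be the two ranks of the union of the first $i$ solutions. Then $r_1\leq k$ and $v_1\geq r_1$. We claim that each later solution increases $r$ by some $\ell$ with $1\leq\ell\leq k-1$, and increases $v$ by at least $\ell+1$.

Let $W$ be the span of the earlier solutions. It contains $m$, so the new vectors sum to zero modulo $W$, and $\ell\leq k-1$. Say $n_1,\dots,n_\ell$ are independent modulo $W$. Since the sum vanishes modulo $W$, some vector $n\notin W$ of the solution differs from all of $n_1,\dots,n_\ell$, and so it is parallel to none of them. Write $n=\sum_{j\leq\ell}a_jn_j+w$ with $w\in W$. Either two of the $a_j$ are nonzero, or one of them is nonzero and $w\neq0$. In both cases $nn^T$ has a nonzero mixed term. Hence $V(n_1),\dots,V(n_\ell),V(n)$ are independent modulo $\Sym W$, which proves the claim.

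It follows that $v_i\geq r_i+i-1$ and $r_i\leq k+(k-1)(i-1)$, whence $v_i\geq\frac k{k-1}(r_i-1)$. Suppose that $r_i>d/5$ for some $i$, and take the first such $i$. Then $r_i\leq d/4$, so the lower bound for $v_i$ is less than $d$. Since $\frac k{k-1}s\geq d+40$, \eqref{rank} gives
\[
(r_i-1)(d+40)-s\leq dr_i+3,\qquad\text{so that}\qquad 40(r_i-1)\leq2d+43 .
\]
This contradicts $r_i>d/5$.

\step{Step 2: the case $k\geq3$ or $k>d/20$.}
Here $s\geq\frac23d+20$. Let $X$ be the set of vectors which occur in solutions. For nonempty $Y\subset X$, Step 1 and \eqref{rank} give $v(Y)<\frac32r(Y)+1$. This implies \eqref{thin}. By Lemma~\ref{lemfew}, $\#X\lesssim R^\epsilon$, as required.

\step{Step 3: the case $k=2\leq d/20$.}
Let $X$ be the set of nonzero vectors $u=n_1-n_2$, where $(n_1,n_2)$ is a solution. Writing $Q(\cdot,\cdot)$ for the bilinear form, we have
\[
|Q(u,m)|\leq2R^{-s},\qquad|Q(u)-(4\lambda^2-Q(m))|\leq4R^{-s}.
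\]
Let $Y\subset X$ be nonempty. The vector $m\neq0$ is not in the span of $Y$. Otherwise Cramer's rule would give $1\lesssim Q(m)\lesssim R^{r(Y)-s}$, whereas $r(Y)\leq d/5<s$.

Therefore the set $Y'=\{(m\pm u)/2:u\in Y\}\subset\A$ has $r(Y')=r(Y)+1$. The span of $V(Y')$ contains the matrices $mu^T+um^T$ and $mm^T+uu^T$, so $v(Y')\geq r(Y)+v(Y)$. Since $s=\frac d2+40$ and $r(Y')\leq d/5$, \eqref{rank} gives $v(Y')\leq2r(Y')$. Hence $v(Y)\leq r(Y)+2$, which again implies \eqref{thin}. Lemma~\ref{lemfew} gives $\#X\lesssim R^\epsilon$. \qed

\section{Approximate relations}\label{secapprox}

\subsection{A small ball estimate}

\begin{lem}\label{lemball}
Let $g\leq d/2$ and $1\leq K\leq R$. Let $c_1,\dots,c_g$ be real numbers with $|c_i|\geq1$, and let $M$ be a real matrix. The number of $(n_1,\dots,n_g)\in\B^g$ with
\[
\Big|\sum_{i=1}^gc_in_in_i^T-M\Big|\lesssim K^2
\]
is $O\big(R^{dg}(K/R)^{dg/4}\big)$, uniformly in $M$ and the $c_i$.
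\end{lem}

\begin{proof}
Let $z_1,\dots,z_d\in\Z^g$ be the rows of the matrix $(n_1|\dots|n_g)$. Select rows one at a time, always taking one which is farthest from the span of those already selected, as long as this distance exceeds $K$. Say $G\leq g$ rows are selected, forming a matrix $Z$. We fix their positions and values, and count the possibilities for another row $z_a$ in two ways.

First, $z_a$ lies within $K$ of a fixed space of dimension $G$. This leaves $O(R^GK^{g-G})$ possibilities.

Second, the Gram--Schmidt process gives $Z=TLO$. Here $O$ has orthonormal rows, $L$ is diagonal with entries larger than $K$, and $T$ is unit lower triangular. The greedy choice ensures that the entries of $T$ are at most $1$ in size, so $|Zy|\gtrsim K|Oy|$ for all $y$. The hypothesis determines $Z\operatorname{diag}(c_i)z_a$ up to $O(K^2)$, and hence $O\operatorname{diag}(c_i)z_a$ up to $O(K)$. Some $G\times G$ minor of $O$ has size $\gtrsim1$. Once the other $g-G$ coordinates of $z_a$ are fixed, the $G$ coordinates of this minor are known up to $O(K)$, because $|c_i|\geq1$. This leaves $O(R^{g-G}K^G)$ possibilities.

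The better of the two bounds is $O(R^g(K/R)^{g/2})$, and it applies to $d-G\geq d/2$ rows.
\end{proof}

\subsection{Separated tuples}

In the rest of this section $h$ is an integer and
\begin{equation}\label{hb}
100\leq h\leq\frac d{100},\qquad b=\text{the largest even integer not exceeding }\frac{d^2}{100h}.
\end{equation}
A tuple $(n_1,\dots,n_j)$ is \emph{separated} if each $V(n_i)$ lies at distance at least $R^{-h}$ from the span of the others. Equivalently, $|\sum c_iV(n_i)|\geq R^{-h}\max|c_i|$ for all real $c_i$. For separated tuples, the volume in \eqref{prob} has its expected size on average.

\begin{lem}\label{lemsep}
If $j\leq b$ and $F\geq0$ is integrable, then
\[
\sum_{\substack{(n_1,\dots,n_j)\in\B^j\\ \text{separated}}}\ \int_\Omega\prod_{i=1}^jF\Big(\frac{Q(n_i)-E}\eta\Big)dQ\lesssim_F(\eta R^{d-2})^j .
\]
\end{lem}

\begin{proof}
Let $W\subset\R^D$ be a subspace of dimension at most $b$, and let $1\leq K\leq R$. Suppose that $\alpha R^d$ points $n\in\B$ satisfy $\dist(V(n),W)\leq K^2$. Put $g=\lfloor d/2\rfloor$. All sums of $g$ such vectors $V(n)$ lie in a union of $O((R/K)^{2b})$ balls of radius $O(K^2)$. Lemma~\ref{lemball} gives $\alpha^g\lesssim(K/R)^{dg/4-2b}$, so that $\alpha\lesssim(K/R)^{d/8}$. Summing over dyadic $K$, we get
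\[
\sum_{\substack{n\in\B\\ \dist(V(n),W)\geq R^{-h}}}\frac1{\dist(V(n),W)}\lesssim R^{h+d-d/8}+\sum_K\frac{R^d}{K^2}\Big(\frac KR\Big)^{d/8}\lesssim R^{d-2}.
\]
In \eqref{prob}, $\mathcal V$ is the product of the distances from each $V(n_i)$ to the span of the preceding ones. It remains to sum over $n_j,n_{j-1},\dots,n_1$ in turn.
\end{proof}

\begin{prop}\label{propsep}
For $Q$ outside a set of measure $O(R^{-1/2})$, and for every $E$, the shell $\A=\A(Q,E,R^{3h-d})$ has a subset $\A_0=-\A_0$ with $\#\A_0\lesssim R^\epsilon$ such that any $j\leq b$ distinct points of $\A^+\setminus\A_0$ form a separated tuple.
\end{prop}

\begin{proof}
\underline{Step 1: short exact relations.}
We may assume \eqref{rank} with $s=d-3h\geq0.97d$. By Lemma~\ref{lemranks}(ii), a circuit in $\A^+$ with $j\leq16$ elements satisfies $(j-2)s\leq dj/2+3$. Hence $j\leq4$, and the circuit consists of four points in a plane through the origin.

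If a plane $\Pi$ contains three points of $\A^+$, their images span $\Sym\Pi$. Two such planes would give a set with $(r,v)=(3,5)$ or $(4,6)$, and both are excluded by \eqref{rank}. So there is at most one such plane. Let $\A_0=\A\cap\Pi$ if it exists, and $\A_0=\emptyset$ otherwise. Then $\#\A_0\lesssim R^\epsilon$ by Lemma~\ref{lemfew}, and any $16$ points of $\A^+\setminus\A_0$ have independent images under $V$.

\step{Step 2: choosing a scale.}
Suppose that the conclusion fails, and take a minimal subset of $\A^+\setminus\A_0$ which is not separated. It has at most $b$ elements, and we can order them so that
\[
\Big|\sum_ic_iV(n_i)\Big|<R^{-h},\qquad1=|c_1|\geq|c_2|\geq\dots
\]
Put $L=\lfloor h/4\rfloor$. For $0\leq l\leq L+1$, set
\[
\theta_l=R^{-33-2l}\geq R^{-h},\qquad j_l=\#\{i:|c_i|\geq\theta_l\},\qquad g_l=\min(j_l,\lfloor d/2\rfloor).
\]
We have $j_0\geq17$. Otherwise the first $j_0$ vectors $V(n_i)$ are independent by Step 1. Being integral, they span a volume at least $1$, so their contribution to the sum has norm $\gtrsim R^{-30}$. The other terms contribute $O(R^{-31})$, a contradiction.

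Let $\gamma=d/(40h)\geq2$. We claim that
\begin{equation}\label{scale}
j_{l+1}\leq\gamma g_l\qquad\text{for some }0\leq l\leq L .
\end{equation}
Suppose not. Since $j_{l+1}\leq b\leq\gamma\lfloor d/2\rfloor$, we must have $g_l=j_l$ for each $l\leq L$. Then
\[
j_{L+1}>17\gamma^{L+1}\geq17\cdot2^{L-1}\gamma^2\geq16h\gamma^2\geq b,
\]
which is impossible.

\step{Step 3: counting.}
Take $l$ as in \eqref{scale}, and write $j=j_{l+1}$ and $g=g_l\geq17$. Discard the terms with $i>j$, and round the other $c_i$ to multiples $c_i'$ of $\theta_{l+1}$. Since $\theta_{l+1}R^2=\theta_l$, we obtain
\[
\Big|\sum_{i\leq j}c_i'V(n_i)\Big|\lesssim\theta_l,\qquad|c_i'|\geq\theta_l/2\quad\text{for }i\leq g .
\]
There are $O(R^{hj})$ choices of the $c_i'$. Given these and $n_{g+1},\dots,n_j$, we apply Lemma~\ref{lemball} with $K=1$ to $n_1,\dots,n_g$. In all there are $O(R^{hj+dj-dg/4})$ possible tuples $(n_1,\dots,n_j)$.

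By minimality, $V(n_1),\dots,V(n_{j-1})$ are independent. After doubling the width of the shell, we may take $E$ in a set of $O(R^d)$ values. By \eqref{prob} and \eqref{scale}, the forms for which such a tuple exists have measure
\[
\lesssim R^d\,R^{hj+dj-dg/4}\,R^{(3h-d)(j-1)}\leq R^{2d+4hj-dg/4}\leq R^{2d-3dg/20}\leq R^{-d/2}.
\]
There are $O(1)$ possibilities for $(l,j,g)$, so the proof is complete.
\end{proof}

\section{Bounds on the kernel}

Let $\phi$ be a real Schwartz function with $\widehat\phi$ supported in $\{\frac12\leq|\tau|\leq2\}$. Let $\eta_0=A'R$, where $A'$ is a large constant power of $2$. For powers of two $\eta\in[R^{2-d},\eta_0]$, put $\mu_\eta=\eta R^{d-2}\geq1$ and
\[
\Delta_\eta(Q,E,x)=\sum_{n\in\B}\phi\Big(\frac{Q(n)-E}\eta\Big)e(n\cdot x),\qquad
\Delta_\eta^*(Q)=\sup_{\substack{R^2/2\leq E\leq8R^2\\x\in\T^d}}|\Delta_\eta(Q,E,x)| .
\]
Set $C_0=5\cdot10^4$, and let $\E$ be either of the functions
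\begin{equation}\label{Edef}
\E(\mu)=R^{9/2}\mu^{1/2}\qquad\text{or, if }d\geq4C_0,\qquad\E(\mu)=(R\mu)^{C_0/d}\mu^{1/2}.
\end{equation}

\begin{prop}\label{propkernel}
For almost every $Q$, we have $\Delta^*_\eta(Q)\lesssim_Q\E(\mu_\eta)$ for all $R$ and $\eta$.
\end{prop}

We first pass from moments to suprema.

\begin{lem}\label{lemsup}
Let $q,M\geq1$ and $0<\epsilon\leq\frac12$, and let $\G\subset\Omega$ satisfy $\mes(\Omega\setminus\G)\lesssim R^{-1/2}$. If $\int_\G|\Delta_\eta(Q,E,x)|^qdQ\lesssim M^q$ for all $E$ and $x$, then $\Delta_\eta^*\leq R^{(2d+\epsilon)/q}M$ outside a set of measure $O(R^{-\epsilon})$.
\end{lem}

\begin{proof}
The function $\Delta_\eta$ has frequencies $O(R)$ in $x$ and $O(1/\eta)$ in $E$. Convolving with a rapidly decaying reproducing kernel and using H\"older's inequality, we find
\[
(\Delta^*_\eta)^q\lesssim1+\frac{R^d}\eta\int_{R^2/4}^{16R^2}\int_{\T^d}|\Delta_\eta|^q\,dx\,dE .
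\]
Since $R^2/\eta\leq R^d$, this gives $\int_\G(\Delta_\eta^*)^q\lesssim R^{2d}M^q$. Now apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propkernel}]
There are $O(\log R)$ values of $\eta$, so it suffices to prove the bound for each of them outside a set of measure $O(R^{-c})$.

\step{Step 1: wide windows.}
This step is the Weyl differencing argument of \cite[Section 3]{GM2}. Let $\Theta(t)=\sup_x|\sum_{n\in\B}e(tQ(n)+n\cdot x)|$. Then
\[
\Theta(t)^2\lesssim\sum_{|u|\lesssim R}\ \prod_{a=1}^d\min\big(R,\|t\,\partial_aQ(u)\|^{-1}\big),
\]
where $u\in\Z^d$ and $\|\cdot\|$ is the distance to $\Z$. For $u\neq0$, the vector $\nabla Q(u)$ has size $O(|u|)$ and density $O(|u|^{-d})$ as $Q$ ranges over $\Omega$. So the integral of the product over $\Omega$ is $\lesssim(\log R)^d(1+|tu|^{-1})^d$. It follows that $\int_\Omega\Theta(t)^2dQ\lesssim R^{d+\epsilon}$ whenever $|t|\gtrsim1/R$.

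Since $\Delta_\eta^*\leq\int|\widehat\phi(\tau)|\Theta(\tau/\eta)d\tau$, we get $\Delta_\eta^*\lesssim R^{d/2+\epsilon}$ outside a set of measure $O(R^{-c})$. This gives the first bound in \eqref{Edef} if $d\leq8$ or $\eta\geq1/R$.

\step{Step 2: moments of order about $d$.}
Let $d\geq9$, $\eta<1/R$ and $k=\lfloor d/2\rfloor$. Put $\eta'=\eta R^{2+\epsilon}$ and $\A=\A(Q,E,\eta')$. For $H\in[0,1]^D$, up to a negligible error,
\[
\Delta_\eta(Q+\eta H,E,x)=\int\widehat\phi(\tau)\sum_{n\in\A}a_n(\tau)\,e(\tau H(n))\,d\tau,
\]
where the $a_n(\tau)$ have modulus one and do not depend on $H$. By Minkowski's inequality and orthogonality,
\[
\int_{[0,1]^D}|\Delta_\eta(Q+\eta H,E,x)|^{2k}dH\lesssim1+\#\Big\{(n_i)\in\A^{2k}:\sum_{i\leq k}n_in_i^T=\sum_{i>k}n_in_i^T\Big\}.
\]
In such a tuple, each half spans the range of the common matrix. So the tuple has rank $r\leq k$. Integrate over $Q\in\Omega'$, and use Lemmas~\ref{lemranks}(i) and~\ref{lemkatz} together with \eqref{prob}. As $2k\leq d$, this gives
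\[
\int_\Omega|\Delta_\eta|^{2k}dQ\lesssim\sum_{r\leq k}R^{dr+\epsilon}\eta'^{\,r}\lesssim\big(R^{2+\epsilon}\mu_\eta^{1/2}\big)^{2k}.
\]
Since $d/k\leq9/4$, Lemma~\ref{lemsup} completes the proof of the first bound in \eqref{Edef}.

\step{Step 3: moments of order about $d^2$.}
Let $d\geq4C_0$. Write $\mu_\eta=R^\xi$ and $h=100+\lceil\xi\rceil\leq101(1+\xi)$. If $h>d/100$, the second bound in \eqref{Edef} follows from the first. So assume \eqref{hb}.

Let $\G_0\subset\Omega'$ be the set of forms which satisfy the conclusion of Proposition~\ref{propsep}. Let $\sigma$ be a fixed smooth probability density on the unit ball of $\R^D$, rescaled to the ball of radius $\eta R^{h+1}$. Put $Z_n(Q)=\phi((Q(n)-E)/\eta)$.

Take $Q\in\G_0$, with $\A$ and $\A_0$ as in that proposition, and take $H$ in the support of $\sigma$. On $\B$ we have $|H(n)|\lesssim\eta R^{h+3}\leq R^{2h+5-d}$, so the points outside $\A$ contribute negligibly at $Q+H$. Hence
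\[
\Delta_\eta(Q+H,E,x)=2\sum_{n\in\A^+\setminus\A_0}\cos(2\pi n\cdot x)Z_n(Q+H)+O(R^\epsilon).
\]
Expand the $b$-th power of the sum, and integrate against $\sigma(H)dH$. In each term, the distinct points form a separated tuple.

Suppose that a point $n$ occurs only once in a term. By separation, there is a form $H_0$ with $|H_0|\leq R^h$ which equals $1$ at $n$ and vanishes at the other points. The function $\phi$ has Schwartz antiderivatives of all orders. Each integration by parts in the direction $H_0$ gains a factor $\eta|H_0|/(\eta R^{h+1})\leq R^{-1}$. These terms are therefore negligible.

The remaining terms involve at most $b/2$ distinct points. Since $\phi$ is bounded, Lemma~\ref{lemsep} with $F=|\phi|$ gives
\[
\int_{\G_0}\int|\Delta_\eta(Q+H,E,x)|^b\sigma(H)\,dH\,dQ\lesssim R^\epsilon+\sum_{j\leq b/2}\mu_\eta^j\lesssim R^\epsilon\mu_\eta^{b/2}.
\]
The left side equals $\int|\Delta_\eta|^b(\mathbf 1_{\G_0}*\sigma)\,dQ$. Let $\G$ be the subset of $\Omega$ where $\mathbf 1_{\G_0}*\sigma\geq\frac12$. It does not depend on $E$ or $x$, and $\mes(\Omega\setminus\G)\leq2\mes(\Omega'\setminus\G_0)\lesssim R^{-1/2}$. As $b\geq d^2/(101h)$, Lemma~\ref{lemsup} yields
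\[
\Delta_\eta^*\lesssim R^{250h/d}\mu_\eta^{1/2}\leq(R\mu_\eta)^{C_0/d}\mu_\eta^{1/2}
\]
outside a set of measure $O(R^{-c})$.
\end{proof}

\section{Proof of Theorems~\ref{thmweyl} and~\ref{thmsharp}}

\subsection{Splitting the kernel}

Let $\Phi$ be a real even Schwartz function such that $\widehat\Phi$ equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put $\phi(y)=\Phi(y)-\frac12\Phi(y/2)$. Fix a form $Q$ for which Proposition~\ref{propkernel} holds both for $\phi$ and for its Schwartz antiderivative. Define
\[
S_\eta(E,x)=\frac1\eta\sum_{n\in\B}\Phi\Big(\frac{Q(n)-E}\eta\Big)e(n\cdot x),\qquad\text{so that}\qquad S_\eta-S_{2\eta}=\frac{\Delta_\eta}\eta .
\]
In \eqref{Edef} the exponent of $\mu$ lies in $[\frac12,\frac34]$. Summing a geometric series, we find
\begin{equation}\label{telescope}
S_\eta(E,x)=S_{\eta_0}(E,x)+O\big(\E(\mu_\eta)/\eta\big)\qquad\text{for }R^2/2\leq E\leq8R^2 .
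\end{equation}

Let $\psi\geq\mathbf 1_{[-1,1]}$ be a Schwartz function with $\widehat\psi$ supported in $[-1,1]$. Then $\psi*\Phi=\psi$. For $\frac34R^2\leq E\leq6R^2$, \eqref{telescope} gives
\begin{equation}\label{split}
\sum_{n\in\B}\psi\Big(\frac{Q(n)-E}\eta\Big)e(n\cdot x)=\int\psi\Big(\frac{E'-E}\eta\Big)S_\eta(E',x)\,dE'=K^0(x)+K^1(x).
\end{equation}
Here $\|K^1\|_{L^\infty}\lesssim\E(\mu_\eta)$, and $K^0$ is the same integral with $S_{\eta_0}$ in place of $S_\eta$. The Fourier coefficients of $K^0$ are supported in $\B$ and satisfy
\begin{equation}\label{K0}
|\widehat{K^0}(n)|\lesssim_N\frac\eta R\Big(1+\frac{|Q(n)-E|}R\Big)^{-N}.
\end{equation}
Taking $x=0$ shows in particular that
\begin{equation}\label{upper}
\#\A(Q,E,\eta)\lesssim\mu_\eta+\E(\mu_\eta).
\end{equation}

\subsection{Proof of Theorem~\ref{thmweyl}}

We first evaluate $S_{\eta_0}(E,0)$. Up to a negligible error, the restriction to $\B$ can be replaced by a smooth cutoff at scale $R$. Write $\Phi$ as a Fourier integral and apply Poisson summation. This produces the phases $tQ(y)-m\cdot y$, with $m\in\Z^d$, $|y|\lesssim R$ and $|t|\leq2/\eta_0$. If $A'$ is large, those with $m\neq0$ have gradient at least $|m|/2$, and their total contribution is negligible. In the term $m=0$ we integrate over the level sets of $Q$, and use that $\Phi$ has integral $1$ and vanishing higher moments. Thus, up to a negligible error,
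\begin{equation}\label{main}
S_{\eta_0}(E,0)=\tfrac d2\,\omega E^{d/2-1}.
\end{equation}

Let $E_\pm=(\lambda\pm\delta)^2$ and $\eta_1=R^{2-d}$. The function $\mathbf 1_{[E_-,E_+]}$ differs from its convolution with $\eta_1^{-1}\Phi(\cdot/\eta_1)$ by $O_N(\sum_\pm(1+|\cdot-E_\pm|/\eta_1)^{-N})$. By \eqref{upper},
\[
N(\lambda,\delta)=\int_{E_-}^{E_+}S_{\eta_1}(E,0)\,dE+O(\E(1)).
\]
Now write $S_{\eta_1}=S_{\eta_0}+\sum_{\eta_1\leq\eta<\eta_0}\Delta_\eta/\eta$. By \eqref{main}, the first term contributes $\omega[(\lambda+\delta)^d-(\lambda-\delta)^d]+O(1)$. Applying Proposition~\ref{propkernel} to $\phi$ and to its antiderivative, we have
\[
\Big|\frac1\eta\int_{E_-}^{E_+}\Delta_\eta(Q,E,0)\,dE\Big|\lesssim\E(\mu_\eta)\min\Big(\frac{\lambda\delta}\eta,1\Big).
\]
The sum of these bounds over $\eta$ is $O(\E(1+\mu))$.

This proves the theorem with $C=18C_0$. Indeed, if $d\geq4C_0$ both choices of $\E$ are available, while if $d<4C_0$ the minimum in the theorem equals $\lambda^{9/2}$. \qed

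\subsection{Proof of Theorem~\ref{thmsharp}}

Let $f=P_{\lambda,\delta}f$ with $\|f\|_{L^2}=1$. Take $E=\lambda^2$ and a power of two $\eta\in[3\lambda\delta,6\lambda\delta]$, so that $\mu_\eta\sim\mu$. Under either hypothesis, the better of the available choices in \eqref{Edef} satisfies $\E=\E(\mu)\lesssim\mu$. By \eqref{upper}, $\|f\|_{L^\infty}\lesssim\mu^{1/2}$.

\step{Step 1: large values.}
Put $q=p_{ST}$. Let $U_\alpha=\{|f|>\alpha\}$ and $g=\mathbf 1_{U_\alpha}f/|f|$. The multiplier in \eqref{split} is nonnegative, and it is at least $1$ on the frequencies of $f$. Hence
\[
\alpha^2(\mes U_\alpha)^2\leq\|P_{\lambda,\delta}g\|_{L^2}^2\leq|\langle K^0*g,g\rangle|+|\langle K^1*g,g\rangle| .
\]
By \eqref{K0} and the dual form of \eqref{sogge}, the first term is $O(\mu\lambda^{-2d/q}(\mes U_\alpha)^{2-2/q})$. The second is $O(\E(\mes U_\alpha)^2)$. So if $\alpha_0$ is a large constant times $\E^{1/2}$, then
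\[
\mes U_\alpha\lesssim\mu^{q/2}\lambda^{-d}\alpha^{-q}\qquad\text{for }\alpha\geq\alpha_0 .
\]
Since $p>q$ and $\|f\|_{L^\infty}\lesssim\mu^{1/2}$, it follows that $\int_{|f|>\alpha_0}|f|^p\lesssim\mu^{p/2}\lambda^{-d}$.

\step{Step 2: small values.}
Under (i) we use $\E\lesssim\lambda^5\mu^{1/2}$ and the bound \eqref{evenall} for the exponent $2k$, which is trivial if $k=1$. They give
\[
\int_{|f|\leq\alpha_0}|f|^p\lesssim\big(\lambda^5\mu^{1/2}\big)^{p/2-k}\lambda^{44k}\big(1+\mu^k\lambda^{-d}\big).
\]
The first of the two resulting terms is at most $\mu^{p/2}\lambda^{-d}$ if $\nu\geq\frac{4d}{p+2k}+54$. The second is at most $\mu^{p/2}\lambda^{-d}$ if $\nu\geq10+\frac{176k}{p-2k}$. Both conditions follow from (i).

Under (ii) we use only $\|f\|_{L^2}=1$ and $\E\lesssim\mu^{1/2}(\lambda\mu)^{C/d}$. Then
\[
\int_{|f|\leq\alpha_0}|f|^p\lesssim\E^{p/2-1}\lesssim\mu^{p/2}\lambda^{-d}. \tag*{\qed}
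\]

\section{Proof of Theorem~\ref{thmrect}}

Let $Q(n)=\sum\beta_an_a^2$, with $\beta$ in a compact subset of $(0,\infty)^d$. In this section $V(n)=(n_1^2,\dots,n_d^2)$. The bound \eqref{prob} remains valid, with integration over $\beta$. Fix $\epsilon>0$ and put $\eta=R^{-d-6-\epsilon}$. We show that generically, for large $R$ and every $E$, the points of $\A(Q,E,\eta)$ with nonnegative coordinates have linearly independent images under $V$. There are then at most $d$ of them, and the theorem follows by covering the window with such shells.

No two of these points are parallel, so a circuit has $r+1$ elements, with $2\leq r\leq d$. The matrix $(V(n_1)|\dots|V(n_{r+1}))$ has rank $r$. There are $O(R^{r(r+1)})$ choices for $r$ of its rows which span the others. These rows determine the relation $\sum c_iV(n_i)=0$, where the $c_i$ are nonzero integers of size $R^{O(1)}$.

Each of the other $d-r$ rows is a solution of $\sum_{i\leq r+1}c_iy_i^2=0$. Two of the $c_i$ have the same sign. Fixing the other variables and using the divisor bound, we find $O(R^{r-1+\epsilon/(2d)})$ solutions. Altogether there are $O(R^{dr-d+2r+\epsilon/2})$ circuits.

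After doubling $\eta$, we may take $E$ in a set of $O(R^2/\eta)$ values. By \eqref{prob}, the set of $\beta$ for which some shell contains such a circuit has measure
\[
\lesssim R^{dr-d+2r+2+\epsilon/2}\,\eta^{r-1}=R^{8-4r-(r-3/2)\epsilon}\leq R^{-\epsilon/2}.
\]
The Borel--Cantelli lemma completes the proof. \qed

\end{document}
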